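\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Build}{\textsf{Build}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator*{\avg}{avg}

\title{Monotone Submodular Maximization under a Matroid Constraint:\\ Sliding Windows at the Insertion-Only Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

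\begin{abstract}
Monotone submodular maximization under a matroid constraint of rank $K$ is nearly understood in insertion-only streams. With space nearly linear in $K$, one pass achieves the ratio $\frac{1}{\alpha+2}\approx0.3178$, where $\exp(\alpha)=\alpha+2$, and no ratio above $0.31857$ is possible. In the sliding-window model, where a solution may use only the $W$ most recent elements, the known reductions lose a factor of at least two.

We remove this loss. For every matroid and every $\eps>0$, we give a sliding-window algorithm with ratio $\frac{1}{\alpha+2}-\eps$ and space $O_\eps(K\log(2K\Delta))$, where $\Delta$ bounds the ratio between non-zero values of single elements. The space does not depend on $W$. The ratio is within $0.00073+\eps$ of the bound that holds even when no element expires, and $\Omega(K\log\Delta)$ space is necessary for any constant ratio. The algorithm is deterministic, and a randomized version runs in polynomial time for fixed $\eps$.
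\end{abstract}

\section{Introduction}

A function $f\colon 2^E\to\mathbb{R}_+$ is \emph{submodular} if $f(S+e)-f(S)\ge f(T+e)-f(T)$ whenever $S\subseteq T$ and $e\notin T$. It is \emph{monotone} if these differences are non-negative. We assume $f(\emptyset)=0$. Given such a function and a matroid $(E,\mathcal{I})$ of rank $K$, we study the problem
\[
\text{maximize } f(S)\quad\text{subject to } S\in\mathcal{I}.
\]
It models, among other things, the choice of a representative summary of a data set under quotas.

In the \emph{insertion-only streaming model}, the elements arrive one at a time and only a few can be kept. Chakrabarti and Kale~\cite{CK} obtained the ratio $\frac14$ with $\widetilde O(K)$ space. Huang, Kakimura, Mauras and Yoshida~\cite{HKMY} showed that, if the space may depend arbitrarily on $K$ but not on the stream length $n$, then the best ratio is essentially $\frac12$. Their algorithm uses $K^{O(K)}$ space. For $\widetilde O(K)$ space, Feldman, Liu, Norouzi-Fard, Svensson and Zenklusen~\cite{FLNSZ} reached the ratio $\frac1{\alpha+2}-\eps\approx 0.3178$, where $\alpha\approx1.1462$ is the positive root of $\exp(\alpha)=\alpha+2$. Hajiaghayi, Mittal and Monemizadeh~\cite{HMM} recently proved that no single-pass algorithm with $K\log^{O(1)}n$ bits of memory has a ratio better than $0.31857$.

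Often only recent data is relevant. In the \emph{sliding-window model} of Datar, Gionis, Indyk and Motwani~\cite{DGIM}, an element expires after $W$ further arrivals. Much less is known here. Chen, Nguyen and Zhang~\cite{CNZ} turn a streaming ratio $c$ into a sliding-window ratio $\frac{c^2}{c+1+\eps}$, or into $\frac{c}{2+\eps}$ under an additional condition on the algorithm. For matroids and nearly linear space, this gives less than $0.16$. For the special case of a cardinality constraint, Epasto, Lattanzi, Vassilvitskii and Zadimoghaddam~\cite{ELVZ} obtained $\frac13-\eps$, against $\frac12-\eps$ in insertion-only streams. They also pointed to the general problem of how the streaming models compare. We ask how much of the ratio for matroids must be given up because elements expire.

\subsection{Our contributions}

\begin{table}[t]
\centering
\caption{Results for a matroid constraint.}\label{tab}
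\begin{tabular}{lllll}
\toprule
Model & & Ratio & Space & Reference\\
\midrule
Insertion-only & Algorithm & $\frac14$ & $\widetilde O(K)$ & \cite{CK,CGQ}\\
 & & $\frac1{\alpha+2}-\eps\approx0.3178$ & $\widetilde O_\eps(K)$ & \cite{FLNSZ}\\
 & & about $\frac12$ & $K^{O(K)}$ & \cite{HKMY}\\
 & Hardness & $\frac{K}{2K-1}+\eps$ & $\Omega(n/K)$ & \cite{HKMY}\\
 & & above $0.31857$ & more than $K\log^{O(1)}n$ & \cite{HMM}\\
\midrule
Sliding window & Algorithm & below $0.16$ & $\widetilde O_\eps(K)$ & \cite{CNZ}\\
 & & $\frac1{\alpha+2}-\eps\approx0.3178$ & $O_\eps(K\log(2K\Delta))$ & Theorem~\ref{thm:main}\\
 & Hardness & any constant & $\Omega(K\log(2\Delta))$ & Proposition~\ref{pro:space}\\
\bottomrule
\end{tabular}
\end{table}

We show that the full ratio of~\cite{FLNSZ} can be kept. We work in the sliding-window version of the element-store model of~\cite{HKMY}.

\begin{definition}[Sliding-window model]
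Distinct elements $e_1,e_2,\dots$ arrive in an arbitrary order. An algorithm holds some of them, together with words of memory, each containing a number or a position. It may query $f$ and test independence only on sets formed from held elements and the arriving element. A dropped element cannot be recovered. The algorithm knows $K$ and a number $\Delta$ such that every non-zero value $f(\{e\})$ lies in $[1,\Delta]$.

At each time $t$, it outputs an independent set of held elements from the \emph{window}, which consists of the last $\min\{t,W\}$ elements. It has \emph{ratio} $\rho$ if the (expected) value of the output is always at least $\rho$ times the optimum of the window. Its \emph{space} is the number of elements and words held, expired elements included.
\end{definition}

\begin{theorem}\label{thm:main}
For every $\eps>0$, there is a deterministic sliding-window algorithm for monotone submodular maximization under a matroid constraint with ratio $\frac1{\alpha+2}-\eps$ and space $C(\eps)\,K\log(2K\Delta)$, where $C(\eps)$ depends only on $\eps$. A randomized version has the same ratio and space, and spends time $C(\eps)\cdot\mathrm{poly}(K,\log\Delta,\log t)$ at step $t$.
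\end{theorem}

The algorithm uses $W$ only when it produces an output. One data structure therefore gives the guarantee for all suffixes of the stream at once.

An insertion-only stream is the case $W\ge n$. So the bound of~\cite{HMM} applies, and the ratio in Theorem~\ref{thm:main} is within $0.00073+\eps$ of it. The space is optimal up to the factor $C(\eps)$ when $\Delta\ge K^{\Omega(1)}$, by the following simple fact.

\begin{proposition}\label{pro:space}
Let $\rho\in(0,1]$ be a constant and let $W\ge K\log_2(2\Delta)$. Every (randomized) sliding-window algorithm with ratio $\rho$ needs $\Omega(K\log(2\Delta))$ space, even for an additive function and a cardinality constraint.
\end{proposition}

Our bound on $C(\eps)$ is $2^{2^{O(\eps^{-3})}}$. Theorem~\ref{thm:main} is thus a result on approximability, and we make no claim of practicality. Table~\ref{tab} compares it with earlier work.

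\subsection{Our techniques}

A sliding-window algorithm can afford to start insertion-only runs at only a few positions. The window usually begins between two of them, so the newer run misses a part $R$ of the optimal solution. The usual analysis bounds $f(R)$ by the value of the older run, and so pays the approximation factor twice. We instead charge $R$ to the dual solution of the newer run, which has to be paid for anyway. This takes three steps.

\paragraph{Local optima in one pass.}
A recursive procedure of level $\ell$ cuts the stream into segments, and obtains a fractional solution from each by a call of level $\ell-1$. It tests these solutions against each other and against new elements. If one can be improved noticeably, the procedure returns the improved solution. Otherwise it accumulates many approximate local optima, built from disjoint segments. Improvement is measured by a potential of the kind introduced by Filmus and Ward~\cite{FW}. We truncate it so that the number of levels depends only on $\eps$.

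\paragraph{Comparing older and newer solutions.}
Each local optimum assigns weights to elements. The weights of the older solutions bound the contribution of $R$, but only the newer solutions may be output, and their weight may sit in a different part of the matroid. We show that, among sufficiently many solutions, some group of older ones is dominated on average by the next group of newer ones. The domination survives contracting the rest of the optimal solution, which has not arrived yet (Lemma~\ref{lem:average}). The segments between the two groups can then be merged. To find the groups we keep, for every set of solutions, a maximum-weight independent set for the minimum of their weights. We then apply a dyadic energy argument, familiar from sequence prediction~\cite{Drucker,QV}, with a weighted rank function as the energy.

\paragraph{A warm start.}
From each newer solution we continue with a form of the algorithm of~\cite{FLNSZ}, which we analyze by randomly shifted geometric rounding as in~\cite{ELSW}. Each unit of value that it gains later accounts for $\alpha+2\approx3.146$ units of the optimum, as in the insertion-only case. The initial value must also pay for the use of expired solutions in the bound on $R$. A local optimum has just enough slack for this. If we inflate its weights by $\frac54$, each unit of initial value accounts for less than $3.137$ units in total.

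\subsection{Related work}

Offline, the best polynomial-time ratio for a matroid constraint is $1-1/\mathrm{e}$~\cite{CCPV}. The constant $\frac1{\alpha+2}$ appeared in the work of Chan et al.~\cite{CHJKT} on online selection with free disposal under partition matroids. Local search with several passes was studied in~\cite{HTW,FLNSZ}. For a cardinality constraint, the best single-pass ratio in small space is $\frac12$~\cite{BMKK,FNSZ}.

The standard tool for sliding windows is the smooth histogram of Braverman and Ostrovsky~\cite{BO}, extended to subadditive objectives by Krauthgamer and Reitblat~\cite{KR}. It drops a run when the two neighbouring runs have similar values, and it underlies the $\frac13-\eps$ algorithm of~\cite{ELVZ}. That paper also reaches $\frac12-\eps$ for a cardinality constraint, with space that grows polynomially in $W$. Our merging step has the same purpose as the pruning in a smooth histogram, but it compares weight functions in place of values.

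\subsection{Organization}

Section~\ref{sec:space} proves Proposition~\ref{pro:space}. Section~\ref{sec:algo} describes the algorithm, and Section~\ref{sec:correct} proves Theorem~\ref{thm:main}.

\section{Lower Bound on the Space Usage}\label{sec:space}

We use the usual decreasing stream from the problem of maintaining the maximum of a window~\cite{DGIM}.

\begin{proof}[Proof of Proposition~\ref{pro:space}]
Let $q=2/\rho$ and $L=\lfloor\log_q\Delta\rfloor+1$, so that $KL\le W$. The stream begins with $L$ blocks, where block $i$ has $K$ elements of value $q^{L-i}$. Elements of value zero follow. When the window begins with block $i$, its optimum is $Kq^{L-i}$. Later blocks contribute at most a $\frac\rho2$ fraction of this to any solution. Hence the output contains at least $\rho K/2$ elements of block $i$ in expectation. This output is produced at time $(i-1)K+W\ge KL$, so these elements were held at time $KL$. Summing over $i$ gives the bound.
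\end{proof}

\section{Algorithm}\label{sec:algo}

We fix $0<\eps\le\frac1{100}$ and a number $v>0$. Until Section~\ref{sec:impl}, the algorithm only has to handle windows whose optimum is at most $v$, with an additive error $O(\eps)v$. The notation $O(\cdot)$ hides absolute constants. Loops, and elements with $f(\{e\})>v$, belong to no solution of such a window. We delete them on arrival and number the remaining elements $e_1,e_2,\dots$.

\paragraph{Constants.}
Let $U$ be uniform on $[0,1]$, let $\kappa=\frac54$, and put
\[
\beta=\Ex[\exp(-\alpha U)]=\frac{1-\exp(-\alpha)}{\alpha},\qquad
y=\Ex[\min\{1,\kappa\exp(-\alpha U)\}]=\frac{1+\ln\kappa-\kappa\exp(-\alpha)}{\alpha}.
\]
Then $\beta>0.595$ and $0.72<y<0.721$. Using $\exp(\alpha)=\alpha+2$, we get
\begin{equation}\label{eq:const}
1+\frac1\alpha=(\alpha+2)\beta,\qquad 1+\frac1{2\kappa}+\frac\kappa y<3.137<\alpha+2 .
\end{equation}
We also put $b=y+\eps$, $\gamma=\eps^3$, $\eta=\eps v/K$ and $\xi=\eps\eta$. An \emph{estimate} of a number $q\ge0$ is any non-negative number in $[q-\xi,q]$. The deterministic algorithm uses exact values as its estimates.

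\paragraph{Matroids.}
Let $r$ be the rank function and $\cP$ the matroid polytope. For non-negative weights $w$, let $r_w(S)$ be the maximum weight of an independent subset of $S$. For an independent set $X$ disjoint from $S$, we write $r(S/X)$ and $r_w(S/X)$ for these quantities after contracting $X$. We use the following standard facts~\cite{Schrijver}.
\begin{itemize}
\item[(R1)] The function $r_w$ is monotone submodular, and $r_w(S/X)=\int_0^\infty r(\{e\in S: w(e)>\theta\}/X)\,d\theta$.
\item[(R2)] A maximum-weight basis $B$ of a growing set $S$ is maintained by adding each new element and, if a circuit arises, deleting a lightest element of the circuit. Every $e\in S$ is spanned by the elements of $B$ of weight at least $w(e)$. In particular, $B$ stays optimal when a non-decreasing map is applied to the weights.
\end{itemize}

\paragraph{The multilinear extension.}
For $x\in[0,1]^E$, let $F(x)$ be the expected value of $f$ on the set that contains each $e$ independently with probability $x_e$. We write $\vee$ and $\wedge$ for the coordinatewise maximum and minimum. We use the following facts from~\cite{CCPV}.
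\begin{itemize}
\item[(F1)] $F$ is affine in each coordinate, and $\partial_eF$ is non-negative and non-increasing in every coordinate. Consequently $F$ is concave along non-negative directions, and $F(x\vee x')-F(x)\le F(x')-F(x\wedge x')$.
\item[(F2)] Any $x\in\cP$ can be rounded in randomized polynomial time to an independent set $S\subseteq\supp x$ with $\Ex[f(S)]\ge F(x)$.
\end{itemize}
Our potential and its partial derivatives are
\[
G(x)=\frac1y\int_\eps^bF(\lambda x)\,\frac{d\lambda}{\lambda},\qquad
\partial_eG(x)=\frac1y\int_\eps^b\partial_eF(\lambda x)\,d\lambda .
\]
We use $G$ only at points with coordinates at most $1+2\eps<1/b$. It inherits (F1). Since $b-\eps=y$, both expressions are averages over $[\eps,b]$. In particular,
\begin{equation}\label{eq:G}
\nabla F(bx)\le\nabla G(x),\qquad G(x)\le F(bx)/\eps .
\end{equation}
Finally, let $H(x)=\bigl(F(bx)-F(\eps x)\bigr)/y$.

\subsection{Monitors}

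A \emph{state} is a point $z\in\cP$. It may be marked \emph{heavy}, which is done only if $F(bz)>v$. The \emph{monitor} of $z$ looks for a better state, and \emph{fires} when it finds one.

On creation, the monitor estimates $F(bz)$. If $z$ is marked heavy or the estimate exceeds $v$, it fires at once and returns $z$, marked heavy. Otherwise $F(bz)\le1.01v$ and $H(z)\le1.5v$. The monitor then computes an estimate $h$ of $H(z)$. It maintains a set $J$, initially empty, and the point $\hat z=z+\gamma\mathbf 1_J$. Elements are \emph{fed} to it one at a time, each at most once, and an element $e$ is handled as follows.
\begin{enumerate}
\item Record an estimate $\omega(e)$ of $\partial_eG(\hat z)$. This \emph{weight} never changes afterwards.
\item If $r_\omega(J+e)-r_\omega(J)\ge\eps\,\omega(e)+\eta$, add $e$ to $J$.
\item If $r_\omega(J)\ge h+\eps v$, fire and return $(1-\gamma)z+\gamma\mathbf 1_B$, where $B$ is a maximum-weight independent subset of $J$.
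\end{enumerate}

\begin{lemma}\label{lem:monitor}
If the monitor fires, then the returned state $z'$ is heavy, or $z$ is not heavy and $G(z')\ge G(z)+\eps^4v/2$. As long as it has not fired, $|J|\le2K/\eps$ and the following hold, where $Q$ is the set of elements fed so far.
\begin{enumerate}
\item[(i)] $\partial_eG(\hat z)-\xi\le\omega(e)\le\partial_eG(z)$ for all $e\in Q$.
\item[(ii)] $r_\omega(Q)\le H(z)+4\eps v\le2v$.
\item[(iii)] $F(b\hat z)-F(bz)\le G(\hat z)-G(z)\le2\eps^2v$.
\item[(iv)] If $\supp z\subseteq Q$, then $\ip z\omega\ge H(z)-5\eps v$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the monitor did not fire on creation. Let $g(\lambda)=G(\lambda z)$. Then $g'(\lambda)=\bigl(F(\lambda bz)-F(\lambda\eps z)\bigr)/(y\lambda)$. By monotonicity and concavity, $F(\lambda x)/\lambda$ lies between $F(x)$ and $F(x)/\lambda$. Applying this to $x=bz$ and $x=\eps z$ gives
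\begin{equation}\label{eq:ray}
|g'(\lambda)-H(z)|\le\Bigl|\frac1\lambda-1\Bigr|\frac{F(bz)}y\le2|\lambda-1|\,v\qquad\text{for }|\lambda-1|\le\eps .
\end{equation}

Suppose that the monitor fires in step 3. By~\eqref{eq:ray}, moving from $z$ to $(1-\gamma)z$ decreases $G$ by at most $\gamma(H(z)+2\gamma v)$. Now raise the coordinates of $B$ by $\gamma$, in the order in which they were fed. The point at which we raise $e$ is dominated by the point at which $\omega(e)$ was recorded. So $G$ increases by at least $\gamma\,\omega(B)\ge\gamma(H(z)-\xi+\eps v)$. The net gain is at least $\gamma(\eps v-\xi-2\gamma v)\ge\eps^4v/2$.

Now suppose that it has not fired. By steps 2 and 3,
\begin{equation}\label{eq:J}
\eps\,\omega(J)+\eta|J|\le r_\omega(J)\le H(z)+\eps v\le 2v,
\end{equation}
which bounds $|J|$. Part (i) holds because $\hat z$ only increases.

For (ii), let $Y\subseteq Q$ be independent. By step 2 and the submodularity of $r_\omega$,
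\[
\omega(Y)\le r_\omega(J\cup Y)\le r_\omega(J)+\eps\,\omega(Y)+K\eta .
\]
Thus $\omega(Y)\le(H(z)+2\eps v)/(1-\eps)\le H(z)+4\eps v$.

For (iii), adding $e$ to $J$ increases $F(b\hat z)$ by $b\gamma\,\partial_eF(b\hat z)$ and increases $G(\hat z)$ by $\gamma\,\partial_eG(\hat z)$. The first amount is at most the second by~\eqref{eq:G}. The second amounts sum to at most $\gamma(\omega(J)+\xi|J|)\le2\gamma v/\eps$ by~\eqref{eq:J}.

For (iv), concavity, monotonicity, (iii) and~\eqref{eq:ray} give
\[
\eps\ip z{\nabla G(\hat z)}\ge G(\hat z+\eps z)-G(\hat z)\ge g(1+\eps)-g(1)-2\eps^2v\ge\eps H(z)-4\eps^2v .
\]
The claim follows from (i), since $\xi\|z\|_1\le K\xi\le\eps v$.
\end{proof}

\subsection{Finishers}

A \emph{finisher} is an insertion-only run that starts from a state. It is created from a monitor that has not fired and a set $\Lambda$, where all of $\Lambda\cup\supp z$ has been fed to the monitor. It copies $z$, $\hat z$ and the weights $\omega$ on $\Lambda\cup\supp z$, and sets
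\[
T=\Lambda\cup\supp z,\qquad \mu=\kappa\omega\ \text{ on }T,\qquad a=b\hat z,\qquad\Gamma=0 .
\]
It handles each later element $e$ of the stream as follows.
\begin{enumerate}
\item Record an estimate $\mu(e)$ of $\partial_eF(a)$, and let $\delta_e=r_\mu(T+e)-r_\mu(T)$.
\item If $\delta_e\ge\eta$, \emph{accept} $e$: add it to $T$, set $a_e=\delta_e/(\alpha\mu(e))$, and increase $\Gamma$ by $\delta_e$.
\item If $\Gamma>2v$, \emph{stop} and read no more elements.
\end{enumerate}
Since $\delta_e\le\mu(e)$, we have $a_e<1$. At most $2K/\eps+1$ elements are accepted. The \emph{trivial} finisher is the one with $z=\hat z=0$ and $\Lambda=\emptyset$.

The \emph{usable} elements of a finisher are those of $\supp z$ and the accepted ones. Its other elements only influence its decisions, and may have expired. Its \emph{value} is
\[
\val=F(\eps z)+(1-\eps)\bigl(y\ip z\omega+\beta\Gamma\bigr).
\]

\begin{lemma}\label{lem:primal}
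At any time, there is a point $x\in\cP$, supported on the usable elements, with $F(x)\ge\val$.
\end{lemma}

\begin{proof}
Let $A$ be the set of accepted elements. We first find $u\in\cP$, supported on $\supp z\cup A$, such that
\begin{equation}\label{eq:u}
u\le yz\text{ on }\supp z,\qquad u\le a\text{ on }A,\qquad
\sum_{e\in\supp z}u_e\omega(e)+\sum_{e\in A}u_e\mu(e)\ge y\ip z\omega+\beta\Gamma .
\end{equation}

Choose $\sigma\in[0,1)$ uniformly. For $w>0$, let $[w]$ be the largest number of the form $\exp(\alpha(i+\sigma))$, $i\in\mathbb Z$, that is at most $w$. Let $[0]=0$. Then $[w]$ is distributed as $w\exp(-\alpha U)$. It has mean $\beta w$, and for $w>0$ it has density $1/(\alpha\theta)$ on $(w\exp(-\alpha),w]$.

For $e\in A$, put $p_e=\mu(e)-\delta_e$. When $e$ joined $T$, it entered the maximum-weight basis and displaced an element of weight $p_e$, or displaced nothing and $p_e=0$. By (R2), it increased $r_{[\mu]}(T)$ by $[\mu(e)]-[p_e]$. This has mean $\beta\delta_e$, and it is zero unless $e$ belongs to
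\[
A_\sigma=\{e\in A:[\mu(e)]>p_e\}.
\]
Let $Y$ be a random independent set with marginals $z$, chosen independently of $\sigma$. Let $S$ be an independent subset of $Y\cup A_\sigma$ of maximum $[\mu]$-weight. The set $Y$ lies in the initial set $T$. So the submodularity of $r_{[\mu]}$ gives
\[
\Ex\Bigl[\sum_{e\in S}[\mu(e)]\Bigr]\ge\Ex\Bigl[\sum_{e\in Y}[\mu(e)]+\sum_{e\in A_\sigma}\bigl([\mu(e)]-[p_e]\bigr)\Bigr]=\beta\kappa\ip z\omega+\beta\Gamma .
\]
Give $e\in S$ the mass $[\mu(e)]/\mu(e)$ if $e\in A$, and the mass $\min\{1,[\kappa\omega(e)]/\omega(e)\}$ if $e\in Y$ (zero if $\omega(e)=0$). Let $u$ be the expected mass vector. All masses are at most $1$, so $u\in\cP$. For $e\in\supp z$ we have $u_e\le yz_e$ by the definition of $y$. For $e\in A$,
\[
u_e\le\int_{p_e}^{\mu(e)}\frac{\theta}{\mu(e)}\cdot\frac{d\theta}{\alpha\theta}=a_e .
\]
The sum in~\eqref{eq:u} falls short of $\Ex[\sum_{e\in S}[\mu(e)]]$ by at most
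\[
\Ex\Bigl[\sum_{e\in Y}\max\{0,[\kappa\omega(e)]-\omega(e)\}\Bigr]=(\beta\kappa-y)\ip z\omega .
\]
This proves~\eqref{eq:u}.

Now take any $u$ satisfying~\eqref{eq:u}, and let $x=\eps z+(1-\eps)u\in\cP$. Let $u'$ be the restriction of $u$ to $\supp z$. For $0\le\lambda\le1$ we have $\eps z+\lambda(1-\eps)u'\le(\eps+\lambda y)z$. Integrating over $\lambda$ and using Lemma~\ref{lem:monitor}(i), we obtain
\[
F(\eps z+(1-\eps)u')-F(\eps z)\ge(1-\eps)\ip{u'}{\nabla G(z)}\ge(1-\eps)\ip{u'}\omega .
\]
Next raise the coordinates of $A$ in order of arrival. The point at which we raise $e$ is dominated by the vector $a$ at the arrival of $e$. So $F$ gains at least $(1-\eps)u_e\mu(e)$. With~\eqref{eq:u}, this gives $F(x)\ge\val$.
\end{proof}

\begin{lemma}\label{lem:dual}
Suppose that a finisher has not stopped, and let $X$ be an independent set of elements that it has read from the stream. Then
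\begin{enumerate}
\item[(i)] $F(a)\le F(\eps z)+yH(z)+\Gamma/\alpha+O(\eps)v$,
\item[(ii)] $\kappa\,r_\omega(\Lambda/X)+\sum_{o\in X}\partial_oF(a)\le\kappa H(z)+\Gamma+O(\eps)v$,
\item[(iii)] $\val\ge F(\eps z)+yH(z)+\beta\Gamma-O(\eps)v$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:monitor}(iii), initially $F(a)\le F(bz)+2\eps^2v$, and $F(bz)=F(\eps z)+yH(z)$. An accepted element $e$ has $\mu(e)\ge\eta$. It therefore increases $F(a)$ by at most $a_e(\mu(e)+\xi)\le(1+\eps)\delta_e/\alpha$. Since $\Gamma\le2v$, this proves (i).

For (ii), we have $\partial_oF(a)\le\mu(o)+\xi$ for $o\in X$, because $a$ only increases. Each rejected element of $X$ adds less than $\eta$ to $r_\mu(T)$, by submodularity. Hence
\[
\kappa\,r_\omega(\Lambda/X)+\mu(X)\le r_\mu(T\cup X)\le r_\mu(T)+K\eta=\kappa\,r_\omega(\Lambda\cup\supp z)+\Gamma+\eps v .
\]
Now apply Lemma~\ref{lem:monitor}(ii). Part (iii) follows from Lemma~\ref{lem:monitor}(iv), since $H(z)$ and $\Gamma$ are at most $2v$.
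\end{proof}

\subsection{The Main Procedure}

Put $d=\lceil\eps^{-3}\rceil$, $N=3\cdot2^d$ and $D=\lfloor2\eps^{-5}\rfloor+1$. A call $\Build(\ell)$ reads consecutive elements of the stream, and may eventually halt and return a state. It is given as Algorithm~\ref{alg}.

For $\ell\ge1$, the call divides the elements that it has read into consecutive \emph{segments}. There are closed segments $E_1,\dots,E_m$, and possibly an open segment $E_{m+1}$. A closed segment $E_i$ has a state $z_i$ supported in $E_i$, and a monitor of $z_i$. We denote the weights and the point of this monitor by $\omega_i$ and $\hat z_i$. \emph{Attached} to each segment is either the call $\Build(\ell-1)$ that read it, or a family of finishers.

For every non-empty $I\subseteq\{1,\dots,m\}$, the call keeps a set $Z_I$. It is a maximum-weight basis, for the weight $\min_{i\in I}\omega_i(e)$, of the elements that arrived after all monitors in $I$ were created. We write
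\[
\Lambda=\bigcup_IZ_I .
\]
Every element of $\Lambda$ is fed to every current monitor, either on its arrival or when the monitor is created. The weights $\omega_i$ are remembered on $\Lambda$, on $\supp z_i$ and on the set $J$ of monitor $i$.

When $m$ reaches $N$, two segments are merged. They are chosen as follows. For $\theta\ge0$, define
\[
h_{I,\theta}(e)=\frac{|\{i\in I:\omega_i(e)>\theta\}|}{|I|},\qquad
\Psi(I)=\int_0^\infty r_{h_{I,\theta}^2}(\Lambda)\,d\theta .
\]
Place the indices $3,6,\dots,N$, in this order, on the leaves of a complete binary tree of depth $d$. A \emph{dyadic pair} $(I,I')$ consists of the leaf sets of the left and right subtrees of an inner node. Exactly two indices lie between $\max I$ and $\min I'$. We choose the pair that minimizes
\[
\gap(I,I')=\frac{\Psi(I)+\Psi(I')}2-\Psi(I\cup I'),
\]
and merge the two segments between $I$ and $I'$.

\begin{algorithm}[t]
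\caption{$\Build(\ell)$. As soon as one of its monitors fires, the call halts and returns the state returned by that monitor.}\label{alg}
\begin{algorithmic}[1]
\If{$\ell=0$}
  \State Read one element $e$. Attach to this call a trivial finisher that begins by reading $e$.
  \State \Return the state $0$.
\EndIf
\State $m:=0$.
\For{each arriving element $e$}
  \If{there is no open segment}
    \State Open $E_{m+1}$, and attach a new call $\Build(\ell-1)$ to it.
  \EndIf
  \State Append $e$ to $E_{m+1}$, and pass $e$ to the attached call.
  \State Feed $e$ to monitors $1,\dots,m$, and update every $Z_I$ with $e$.
  \If{the attached call has returned a state $z$}
    \State Close the segment, and set $m:=m+1$ and $z_m:=z$.
    \State Create monitor $m$, and feed it $\Lambda\cup\supp z_1\cup\dots\cup\supp z_m$.\label{line:feed}
    \State Set $Z_I:=\emptyset$ for every $I$ that contains $m$.
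    \If{$m=N$}
      \State Choose a dyadic pair $(I,I')$ of minimum gap, and let $k:=\max I+1$.
      \State For each $j\in I'$, create a finisher from monitor $j$ and $\Lambda$.\label{line:finish}
      \State Discard everything attached to $E_k$ and $E_{k+1}$.
      \State Merge $E_k$ into $E_{k+1}$, and attach the new finishers to the merged segment.
      \State Delete $z_k$, monitor $k$ and every $Z_{I''}$ with $k\in I''$. Renumber, and set $m:=N-1$.
    \EndIf
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

Segments are represented only by their endpoints. When a call halts, neither it nor its descendants read further elements, but everything attached to them is kept. Finishers go on reading the stream until they stop or are discarded. Discarding a call also discards everything attached below it.

At the top level we run $\Build(D)$, and start a new call $\Build(D)$ whenever the current one halts. We keep only the current call and the last halted one.

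\section{Correctness of the Algorithm}\label{sec:correct}

Let $\opt(s,t)$ be the optimum over $\{e_s,\dots,e_t\}$. A family of finishers \emph{serves} position $s$ if all its usable elements have position at least $s$, and the following holds at every time $t\ge s$ from its creation on: if $\opt(s,t)\le v$, then some finisher in the family has
\begin{equation}\label{eq:serve}
\val\ge\frac{\opt(s,t)}{\alpha+2}-O(\eps)v .
\end{equation}

\begin{lemma}\label{lem:serve}
The finishers created in line~\ref{line:finish} serve every position of the merged segment. The finisher created by a call $\Build(0)$ serves the position read by that call.
\end{lemma}

The constant in~\eqref{eq:serve} is absolute. The guarantee for a merge does not depend on earlier merges, so errors do not accumulate. We prove the lemma in Sections~\ref{sec:average} and~\ref{sec:serve}, and first draw its consequence.

\begin{theorem}\label{thm:fixed}
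For fixed $v$, the algorithm uses $2^{2^{O(\eps^{-3})}}K$ space. If $\opt(s,t)\le v$, then at time $t$ it keeps a finisher that satisfies~\eqref{eq:serve} and whose usable elements lie in $\{e_s,\dots,e_t\}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:monitor} and induction on $\ell$, a state $z$ returned by $\Build(\ell)$ is supported on at most $\ell K$ elements, all read by that call. Moreover, $z$ is heavy or $G(z)\ge\ell\eps^4v/2$. For $\ell=D$, both alternatives imply $F(bz)>v$, by~\eqref{eq:G}. By (F2), the elements read by a halted top-level call therefore contain an independent set of value more than $v$. So they are not all in $\{e_s,\dots,e_t\}$. It follows that $e_s$ was read by one of the top-level calls that we keep.

If a kept call of level $\ell\ge1$ has read $e_s$, then $e_s$ lies in one of its segments. Attached to that segment is either a family that serves $s$, by Lemma~\ref{lem:serve}, or a kept call of level $\ell-1$ that has read $e_s$. A call of level $0$ has a finisher that serves $s$. This proves the second claim.

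As for the space, each call has at most $N$ segments, so $O(N^D)$ calls are kept. A call has at most $N$ monitors, each with $O(DK)$ elements. It has at most $2^N$ sets $Z_I$, with at most $N$ weights per element. It has at most $N2^d$ finishers, each of size $O((2^N+D)K)$. The bound follows.
\end{proof}

\subsection{Comparing Older and Newer Weights}\label{sec:average}

Consider a merge with the dyadic pair $(I,I')$. The set $\Lambda$ and all weights refer to the moment at which the pair is chosen. No monitor of the call has fired at that moment.

\begin{lemma}\label{lem:average}
Let $R$ be a set of elements that arrived after all monitors in $I$ were created, and not later than the merge. Let $X$ be a set of elements that arrive after the merge, such that $R\cup X$ is independent. Let $\tau\colon R\to\mathbb R_+$ satisfy $\tau(R)\le v$. Then
\[
\avg_{i\in I}\ \sum_{o\in R}\min\{\tau(o),\omega_i(o)\}\le\avg_{j\in I'}\ r_{\omega_j}(\Lambda/X)+9\eps v .
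\]
\end{lemma}

\begin{proof}
We first bound the gap. Let $\Psi_c$ be the average of $\Psi$ over the leaf sets of the subtrees of height $c$. By (R1) and Lemma~\ref{lem:monitor}(ii), $\Psi(\{i\})=r_{\omega_i}(\Lambda)\le2v$. So $\Psi_0\le2v$, and clearly $\Psi_d\ge0$. The difference $\Psi_c-\Psi_{c+1}$ is the average gap of the dyadic pairs whose two sets have size $2^c$. Hence the chosen pair has
\begin{equation}\label{eq:gap}
\gap(I,I')\le2v/d\le2\eps^3v .
\end{equation}

Fix $\theta\ge0$. Write $p=h_{I,\theta}$, $q=h_{I',\theta}$ and $R_\theta=\{o\in R:\tau(o)>\theta\}$. Let $Z$ be an independent subset of $\Lambda$ of maximum weight for $\bigl(\frac{p+q}2\bigr)^2$. The integrand of $\gap(I,I')$ at $\theta$ equals
\begin{equation}\label{eq:split}
\gap_\theta=\frac12\bigl(r_{p^2}(\Lambda)-p^2(Z)\bigr)+\frac12\bigl(r_{q^2}(\Lambda)-q^2(Z)\bigr)+\frac14\sum_{e\in Z}(p(e)-q(e))^2 ,
\end{equation}
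where $p^2(Z)=\sum_{e\in Z}p(e)^2$. All three terms are non-negative. For $0\le\lambda\le1$, define
\[
L(\lambda)=\{e\in\Lambda:p(e)>\lambda\},\qquad L'(\lambda)=\{e\in\Lambda:q(e)>\lambda\},\qquad
\nu(\lambda)=r(L(\lambda))-|Z\cap L(\lambda)|\ge0 .
\]

We claim that $L(\lambda)$ spans every $o\in R$ with $p(o)>\lambda$. Indeed, the set $I_o=\{i\in I:\omega_i(o)>\theta\}$ is non-empty, and $Z_{I_o}$ was updated with $o$. By (R2), $o$ is spanned by the elements $e\in Z_{I_o}$ with $\min_{i\in I_o}\omega_i(e)>\theta$. Each of them has $p(e)\ge p(o)$, and so lies in $L(\lambda)$.

Let $Z'=\{e\in Z:p(e)-q(e)>\eps\}$. For $\lambda\ge\eps$ we obtain
\[
|\{o\in R:p(o)>\lambda\}|\le r(L(\lambda)/X)\le r\bigl((Z\cap L(\lambda))/X\bigr)+\nu(\lambda)\le r(L'(\lambda-\eps)/X)+|Z'|+\nu(\lambda).
\]
The first inequality uses the claim and the independence of $R\cup X$. The second is submodularity of $r$. The third holds because $Z\cap L(\lambda)\subseteq L'(\lambda-\eps)\cup Z'$. Integrate over $\lambda\in[\eps,1]$, and use the trivial bound $|R_\theta|$ for $\lambda<\eps$. By (R1),
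\[
\sum_{o\in R_\theta}p(o)\le\eps|R_\theta|+r_q(\Lambda/X)+|Z'|+\int_\eps^1\nu(\lambda)\,d\lambda .
\]
Here $|Z'|\le\eps^{-2}\sum_{e\in Z}(p(e)-q(e))^2$. Again by (R1),
\[
\int_\eps^1\nu(\lambda)\,d\lambda\le\frac1{2\eps}\int_0^12\lambda\,\nu(\lambda)\,d\lambda=\frac{r_{p^2}(\Lambda)-p^2(Z)}{2\eps}.
\]
By~\eqref{eq:split}, these two terms sum to at most $4\eps^{-2}\gap_\theta$. Since $q$ is an average of indicator functions, $r_q(\Lambda/X)$ is at most the average of the corresponding ranks. Therefore
\[
\sum_{o\in R_\theta}p(o)\le\eps|R_\theta|+\avg_{j\in I'}\ r\bigl(\{e\in\Lambda:\omega_j(e)>\theta\}/X\bigr)+4\eps^{-2}\gap_\theta .
\]
Finally, integrate over $\theta$. The left-hand side becomes the left-hand side of the lemma. The three terms on the right become $\eps\,\tau(R)\le\eps v$, then $\avg_{j\in I'} r_{\omega_j}(\Lambda/X)$, and at most $8\eps v$ by~\eqref{eq:gap}.
\end{proof}

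\subsection{Proof of Lemma~\ref{lem:serve}}\label{sec:serve}

Consider a merge with the dyadic pair $(I,I')$, and a position $s$ in the merged segment. The segments with index in $I$ precede this segment, and those with index in $I'$ follow it. So all usable elements of the new finishers come after position $s$.

Let $t$ be a time, not earlier than the merge, with $\opt(s,t)\le v$. Let $O$ be an optimal solution in $\{e_s,\dots,e_t\}$. Let $X$ be the part of $O$ that arrives after the merge, and let $R=O\setminus X$. For $o\in O$, let $\tau(o)$ be its marginal value with respect to the earlier elements of $O$. Then $\tau(R)\le f(O)\le v$.

Below, $\Lambda$, $\omega_i$ and $\hat z_i$ refer to the moment of the merge. For $j\in I'$, we write $a_j$, $\Gamma_j$ and $\val_j$ for the quantities of finisher $j$ at time $t$, and $H_j=H(z_j)$. None of these finishers has stopped. Otherwise its value would exceed $2(1-\eps)\beta v>v$, and Lemma~\ref{lem:primal} with (F2) would contradict $\opt(s,t)\le v$.

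Fix $i\in I$, $j\in I'$ and $\lambda\in[\eps,\eps+y/\kappa]$. Start from $a_j\vee\lambda\hat z_i$, and raise the coordinates of $O$ to $1$ in order of arrival. By (F1),
\begin{equation}\label{eq:opt}
f(O)\le F(a_j\vee\lambda\hat z_i)+\sum_{o\in R}\min\{\tau(o),\partial_oF(\lambda\hat z_i)\}+\sum_{o\in X}\partial_oF(a_j).
\end{equation}
Also by (F1),
\begin{align}
F(a_j\vee\lambda\hat z_i)&\le F(a_j\vee\lambda z_i)+F(\lambda\hat z_i)-F(\lambda z_i)\notag\\
&\le F(a_j)+\lambda\ip{z_i}{\nabla F(a_j)}+F(\lambda\hat z_i)-F(\lambda z_i).\label{eq:extra}
\end{align}
We have $\nabla F(a_j)\le\nabla F(b\hat z_j)\le\nabla G(\hat z_j)$. Since $i<j$, the support of $z_i$ was fed to monitor $j$ in line~\ref{line:feed}. As $z_i\in\cP$, Lemma~\ref{lem:monitor}(i) and (ii) give
\[
\ip{z_i}{\nabla F(a_j)}\le\ip{z_i}{\omega_j}+K\xi\le H_j+O(\eps)v .
\]

We now average over $\lambda\in[\eps,\eps+y/\kappa]$. The average of $\lambda$ is $\eps+\frac y{2\kappa}$. The average of any non-negative function over this interval is at most $\kappa$ times its average over $[\eps,b]$. This has two consequences.
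\begin{itemize}
\item The average of $F(\lambda\hat z_i)-F(\lambda z_i)$ is at most $\kappa\bigl(G(\hat z_i)-G(z_i)\bigr)=O(\eps)v$, by $b\le1$ and Lemma~\ref{lem:monitor}(iii).
\item Each $o\in R$ was fed to monitor $i$. So the average of $\partial_oF(\lambda\hat z_i)$ is at most $\kappa\,\partial_oG(\hat z_i)\le\kappa(\omega_i(o)+\xi)$, by Lemma~\ref{lem:monitor}(i).
\end{itemize}
The average of a minimum is at most the minimum of the averages. Hence~\eqref{eq:opt} and~\eqref{eq:extra} yield
\[
f(O)\le F(a_j)+\frac y{2\kappa}H_j+\kappa\sum_{o\in R}\min\{\tau(o),\omega_i(o)\}+\sum_{o\in X}\partial_oF(a_j)+O(\eps)v .
\]
Average this over $i\in I$ and $j\in I'$, and apply Lemma~\ref{lem:average}. We get
\begin{align*}
f(O)&\le\avg_{j\in I'}\Bigl[F(a_j)+\frac y{2\kappa}H_j+\kappa\,r_{\omega_j}(\Lambda/X)+\sum_{o\in X}\partial_oF(a_j)\Bigr]+O(\eps)v\\
&\le\avg_{j\in I'}\Bigl[F(\eps z_j)+\Bigl(1+\frac1{2\kappa}+\frac\kappa y\Bigr)yH_j+\Bigl(1+\frac1\alpha\Bigr)\Gamma_j\Bigr]+O(\eps)v
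&&\text{by Lemma~\ref{lem:dual}(i), (ii)}\\
&\le(\alpha+2)\avg_{j\in I'}\bigl[F(\eps z_j)+yH_j+\beta\Gamma_j\bigr]+O(\eps)v
&&\text{by~\eqref{eq:const}}\\
&\le(\alpha+2)\max_{j\in I'}\val_j+O(\eps)v
&&\text{by Lemma~\ref{lem:dual}(iii).}
\end{align*}
This is~\eqref{eq:serve}.

The trivial finisher created at position $s$ reads all of $O$, and it has not stopped, for the same reason as above. Lemma~\ref{lem:dual} with $z=0$, $\Lambda=\emptyset$ and $X=O$ gives
\[
f(O)\le F(a)+\sum_{o\in O}\partial_oF(a)\le\Bigl(1+\frac1\alpha\Bigr)\Gamma+O(\eps)v\le(\alpha+2)\val+O(\eps)v .
\]
This completes the proof of Lemma~\ref{lem:serve}. \qed

\subsection{Implementation}\label{sec:impl}

It remains to choose $v$, compute the estimates and produce the output.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The optimum $\opt$ of a window is either zero or in $[1,K\Delta]$. We run the algorithm in parallel for $v=2^i$, $0\le i\le\lceil\log_2(K\Delta)\rceil$. If $\opt>0$, one of these values satisfies $\opt\le v\le2\,\opt$. By Theorem~\ref{thm:fixed}, some kept finisher then has all its usable elements in the window, and has value at least $\bigl(\frac1{\alpha+2}-O(\eps)\bigr)\opt$. The total space is as claimed.

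\emph{Deterministic version.} Every point at which we evaluate $F$, $H$, $\partial_eF$ or $\partial_eG$ is supported on held elements. These values can be computed exactly by enumerating the subsets of the support, in space linear in its size. We output the best independent set of held elements in the window. By Lemma~\ref{lem:primal} and (F2), its value is at least the value of the finisher above.

\emph{Randomized version.} Every element that is not deleted has value at most $v$, and a state has at most $DK$ elements. So each quantity to be estimated is the mean of a random variable of absolute value $O(DKv)$, which can be sampled with two queries. At most $M=C(\eps)K\log(2K\Delta)$ estimates are needed per step. At step $t$, Hoeffding's inequality shows that $\mathrm{poly}(K/\eps)\log(tM)$ samples give the mean within $\xi/2$, except with probability $\eps/(2t^2M)$. Subtracting $\xi/2$, and replacing a negative result by zero, gives an estimate. Hence all estimates over the whole stream are valid with probability at least $1-\eps$. The space bound can be exceeded only after an invalid estimate. If this is about to happen, the algorithm outputs $\emptyset$ from then on.

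To produce the output, consider each finisher whose usable elements lie in the window. We maximize the linear function in~\eqref{eq:u} over the points of $\cP$ that obey the upper bounds in~\eqref{eq:u}. This is linear optimization over a polymatroid, and takes polynomial time~\cite{Schrijver}. By the proof of Lemma~\ref{lem:primal}, an optimal $u$ satisfies $F(\eps z+(1-\eps)u)\ge\val$. We round this point by (F2), and output the best of the resulting sets. All remaining operations are computations of maximum-weight independent sets. In particular, the integrand of $\Psi$ is piecewise constant, with at most $N|\Lambda|$ breakpoints.

Both versions have ratio $\frac1{\alpha+2}-O(\eps)$. Dividing $\eps$ by a suitable constant proves the theorem.
\end{proof}

\end{document}
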